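# A short proof of the heat kernel bounds for long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can, Croydon and Kumagai determined the spectral dimension of long-range percolation by proving quenched and annealed bounds on the return probability. We give a short, self-contained proof of all these bounds, including the upper bound that they import from Crawford and Sly. It uses no scaling limit and no earlier result on long-range percolation. The method also removes every logarithmic correction off the critical line $s=\min(d+2,2d)$.

## 1. Introduction

Fix $d\ge1$ and $s>d$, and put $\alpha=s-d$. Let $G$ be the random graph on $\mathbb Z^d$ in which each pair $\{x,y\}$ is an edge independently with probability $q_{x-y}=q_{y-x}$, where
$$q_x=1\ \text{ if }|x|=1,\qquad c|x|^{-s}\le q_x\le C|x|^{-s}\ \text{ if }|x|>1 .$$
When $d=1$ we also assume $q_x<1$ for $|x|>1$. The model of [CCK] has $q_x=1-\exp(-|x|^{-s})$ for $|x|>1$.

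Let $\mu(x)$ be the degree of $x$, and let $X$ be discrete-time simple random walk on $G$. Put
$$p_t(x,y)=P_x(X_t=y)/\mu(y),\qquad h_t=p_{2t}(0,0).$$
We write $\mathbf P,\mathbf E$ for the law of $G$ and its expectation. All constants are deterministic.

**Theorem 1.** *The following bounds hold almost surely for all large $t$ (quenched). They also hold for all $t\ge2$ with $\mathbf E h_t$ in place of $h_t$ (annealed).*

*(a) If $\alpha<\min(2,d)$, then for some $\delta\geq 0$,*
$$c\,t^{-d/\alpha}\le h_t\le C\,t^{-d/\alpha}(\log t)^\delta .$$

*(b) If $\alpha>\min(2,d)$, then $c\,t^{-d/2}\le h_t\le C\,t^{-d/2}$.*

*(c) If $\alpha=\min(2,d)$, then $h_t\le Ct^{-d/2}$. If moreover $d\ge2$, then $h_t\ge c(t\log t)^{-d/2}$, except that for $d=2$ the quenched lower bound is $c\,t^{-1}(\log t)^{-3}$.*

Hence the quenched and annealed spectral dimensions equal $2d/(s-d)$ in case (a), the *stable regime*. They equal $d$ in all other cases with $(d,s)\ne(1,2)$.

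**Theorem 2.** *In Theorem 1(a) one can take $\delta=0$.*

### Previous results

With weaker logarithmic factors, Theorem 1 is the main result of Can, Croydon and Kumagai [CCK, Theorems 1.3 and 1.5, Corollary 1.7]. Their proof has four parts.

- The stable upper bound is quoted from Crawford and Sly [CS1], who use a multiscale decomposition and multicommodity flows. Related mixing bounds for $d=1$ are in [BBY].
- The other upper bounds, for $d\ge2$, use a time change and a displacement estimate from [CS1].
- The general lower bounds use a capacity theorem of Lee [L] and Benjamini–Schramm convergence.
- The quenched lower bounds without logarithms, for $s<d+1$ and $s>2d$, use the scaling limits of [CS2] and [BCKW].

The annealed bounds for $d=1$, $s>2$ go back to [KM].

Berger and Tokushige [BT] later extended the stable scaling limit to $1\le\alpha<2$, $d\ge2$. By the argument of [CCK, Section 6.2], this removes the logarithm from the quenched lower bound there. For diffusive continuous-time walks under moment conditions, local limit theorems appear in [AS, CKW], and quenched upper bounds without logarithms for $d\ge3$ appear in [ACSY]. I know of no later simplification of the full theorem.

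### What is new

Sections 2–5 prove Theorem 1 without any of these results. There are two main simplifications.

1. One application of the matrix Chernoff inequality turns a crude diameter bound into the required Poincaré inequality. This replaces [CS1].
2. The lower bounds follow from the resolvent equation. The Efron–Stein inequality, or a test function when $d\le2$ and $s>2d$, makes them hold almost surely. This replaces Lee's theorem, the local limits of graphs and the scaling limits.

Section 6, which is not needed for Theorem 1, proves Theorem 2. This was conjectured in [CCK, Remark 1.6 and Section 5] and appears to be new. The table compares the powers of $\log t$. Bounds not listed have no logarithm in either paper.

| Bound | Range | [CCK] | Here |
|---|---|---|---|
| both upper | stable | not explicit | $0$ |
| quenched lower | stable, $\alpha\ge1$ | $4s/\alpha+\varepsilon$ | $0$ |
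| quenched upper | $d\ge2$, $s\ge d+2$ | $(d-1)/2$ | $0$ |
| quenched lower | $d+2<s\le2d$ | $2d+4+\varepsilon$ | $0$ |
| quenched lower | $d\ge2$, $s=d+2$ | $5d/2+4+\varepsilon$ | $d/2$ ($3$ if $d=2$) |
| annealed lower | $d\ge2$, $s=d+2$ | $d/2+\varepsilon$ | $d/2$ |

As in the main theorems of [CCK], all nearest-neighbour edges are present. We do not treat the variant without them, which is covered by [CS1] and partly by an appendix of [CCK].

## 2. Notation and standard tools

Let $\omega_{xy}$ be the indicator of the edge $\{x,y\}$, and let
$$\mathcal E(f,w)=\sum_{\{x,y\}}\omega_{xy}(f(x)-f(y))(w(x)-w(y)),\qquad \mathcal E(f)=\mathcal E(f,f).$$
The form $\mathcal E_Q$ uses only edges with both ends in $Q$, and $f_Q$ is the unweighted average of $f$ on $Q$. A *box of side $r$* is a translate of $\{1,\dots,r\}^d$, and $B_R=[-R,R]^d\cap\mathbb Z^d$. An event depending on a large parameter $r$ holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(r^{-k})$ for every $k$.

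**Mass transport.** Let $m(x,y)$ be a translation-covariant function of $G$, either nonnegative or with $\mathbf E\sum_x|m(0,x)|<\infty$. Since $\mathbf Em(0,x)=\mathbf Em(-x,0)$,
$$\mathbf E\sum_x m(0,x)=\mathbf E\sum_x m(x,0).\tag{2.1}$$

**Volume.** For a finite set $U$, $\mu(U)$ is at most twice the number of edges meeting $U$. That number is a sum of independent Bernoulli variables with total mean at most $C|U|$. Hence $\mathbf Ee^{\mu(U)}\le e^{C|U|}$, and
$$\mathbf P\big(\mu(U)>C|U|+u\big)\le e^{-u}.\tag{2.2}$$
In particular, almost surely $\mu(B_R)\le CR^d$ for all large $R$.

**Paths.** If a path of length $D$ joins $x$ to $y$ inside $Q$, then Cauchy–Schwarz gives
$$(f(x)-f(y))^2\le D\,\mathcal E_Q(f).\tag{2.3}$$

**Return probabilities.** The sequence $h_t=\sum_x\mu(x)p_t(0,x)^2$ is nonincreasing. By Cauchy–Schwarz,
$$P_0(X_t\in U)^2\le\mu(U)h_t.\tag{2.4}$$

**Lattice inequalities.** The following are classical for $\mathbb Z^d$ (see [Ba]). They hold for $G$ because $G$ contains $\mathbb Z^d$.

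- *Poincaré:* $\sum_Q(f-f_Q)^2\le Cr^2\mathcal E_Q(f)$ on a box $Q$ of side $r$.
- *Faber–Krahn, $d=2$:* $\sum f^2\le C_0|\operatorname{supp}f|\,\mathcal E(f)$ for finitely supported $f$.
- *Transience, $d\ge3$:* $f(0)^2\le C\mathcal E(f)$ for $f\in\ell^2(\mathbb Z^d)$.

Besides the ergodic theorem, we use two general inequalities.

**Matrix Chernoff** [T, Theorem 1.1]. Let $S$ be a finite sum of independent positive semidefinite $n\times n$ matrices, each of norm at most $1/N$, with $\mathbf ES=I$. Then $S\ge I/2$ with probability at least $1-ne^{-N/8}$.

**Efron–Stein** [BLM, Theorem 3.1]. Let $F$ be a bounded function of independent Bernoulli variables $\omega_e$ with means $q_e$. Then
$$\mathbf E|F-\mathbf EF|^2\le\sum_eq_e(1-q_e)\,\mathbf E\big|F|_{\omega_e=1}-F|_{\omega_e=0}\big|^2 .$$
The case of countably many variables follows from the finite case by martingale convergence.

## 3. Poincaré inequalities

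Call a box $Q$ *$\tau$-good* if
$$\sum_{x\in Q}\mu(x)(f(x)-f_Q)^2\le\tau\,\mathcal E_Q(f)\qquad\text{for all }f.$$
In this section $Q$ is a box of side $r$.

**Lemma 3.** *For every $s>d$, w.o.p. $Q$ is $Cr^2$-good.*

*Proof.* Split $Q$ into parallel lattice segments $I$ of $r$ sites. By (2.2), w.o.p. each has $\mu(I)\le Cr$. For $x,y\in I$, (2.3) gives
$$(f(x)-f_Q)^2\le2(f(y)-f_Q)^2+2r\,\mathcal E_I(f).$$
Average over $y\in I$, multiply by $\mu(x)$, and sum over $x\in I$ and over $I$. This gives
$$\sum_Q\mu\,(f-f_Q)^2\le C\sum_Q(f-f_Q)^2+Cr^2\mathcal E_Q(f).$$
Now apply the lattice Poincaré inequality. ∎

The next lemma is the well-known hierarchical argument of [BB, Bi1], in its crudest form.

**Lemma 4.** *If $s<2d$, there is $\kappa$ such that w.o.p. the graph induced on $Q$ has diameter at most $(\log r)^\kappa$.*

*Proof.* Fix $\gamma\in(s/(2d),1)$ and put $\ell_0=(\log r)^{2/(2d\gamma-s)}$. Let $x,y\in Q$ with $\ell=|x-y|>\ell_0$, and consider their Euclidean $\ell^\gamma$-neighbourhoods in $Q$. For large $r$ these are disjoint, each has at least $c\ell^{d\gamma}$ points, and all their points are within distance $2\ell$ of one another. So the probability that no edge joins them is at most
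$$\exp(-c\ell^{2d\gamma-s})\le\exp(-c\log^2r).$$
Thus w.o.p. such an edge exists for every such pair $x,y$.

Let $D(\ell)-1$ be the largest graph distance in $Q$ between points at Euclidean distance at most $\ell$. Lattice paths give $D(\ell_0)\le d\ell_0+1$. The edges just found give
$$D(\ell)\le\max\{D(\ell_0),\,2D(\ell^\gamma)\}.$$
Starting from $\ell=\sqrt d\,r$, the argument falls below $\ell_0$ after $O(\log\log r)$ iterations. So the diameter is at most $2^{O(\log\log r)}(d\ell_0+1)$. ∎

The following sampling lemma is in the spirit of the spectral sparsification of Spielman and Srivastava [SS].

**Lemma 5.** *Let $A$ be a positive definite quadratic form on an $n$-dimensional space. Let $A_1,\dots,A_m$ be quadratic forms with $0\le A_i\le A$, and let $\xi_i$ be independent Bernoulli variables. For each integer $N\ge1$, with probability at least $1-ne^{-N/8}$,*
$$\sum_i(\mathbf E\xi_i)A_i\le2\sum_i\xi_iA_i+NA .$$

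*Proof.* The form $S=NA+\sum_i\xi_iA_i$ is a sum of independent nonnegative forms, $N$ of which equal $A$. Each is at most $A\le\mathbf ES/N$. In a basis orthonormal for $\mathbf ES$, the matrix Chernoff inequality gives $\mathbf ES\le2S$ with the stated probability. Subtract $NA$ from both sides. ∎

We can write $G=G'\cup G''$, where $G',G''$ are independent and have edge probabilities $1-\sqrt{1-q_x}\in[q_x/2,q_x]$. Both graphs satisfy our standing assumptions, and their forms $\mathcal E',\mathcal E''$ are at most $\mathcal E$.

**Proposition 6.** *If $s<2d$, then w.o.p. $Q$ is $Cr^\alpha(\log r)^{\kappa+4}$-good.*

*Proof.* Condition on $G'$. By Lemma 4 we may assume that it has diameter at most $D=(\log r)^\kappa$ on $Q$. By (2.3),
$$(f(x)-f(y))^2\le D\,\mathcal E'_Q(f)\qquad\text{for all }x,y\in Q.$$
Each pair in $Q$ is an edge of $G''$ with probability at least $cr^{-s}$. Apply Lemma 5 on the space of functions on $Q$ modulo constants, with $A=D\mathcal E'_Q$ and $N=\lceil\log^2r\rceil$. Then w.o.p., for all $f$,
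$$cr^{-s}\sum_{\{x,y\}\subset Q}(f(x)-f(y))^2\le2\mathcal E''_Q(f)+ND\,\mathcal E'_Q(f)\le(2+ND)\,\mathcal E_Q(f).$$
The left side equals $cr^{-\alpha}\sum_Q(f-f_Q)^2$. Finally, $\max_Q\mu\le\log^2r$ w.o.p. by (2.2). ∎

## 4. Upper bounds

We use Nash's method [N], with a partition into boxes as in [CS1]. Given a function $\tau(r)$, let $Z_r$ be the union of all boxes of side $r$ that are not $\tau(r)$-good.

Let $\nu$ be either $\mu$ or counting measure. If $u\ge0$ and $\sum\nu u=1$, then
$$\sum\nu u^2\le\tau(r)\,\mathcal E(u)+r^{-d}+\sum_{Z_r}\nu u.\tag{4.1}$$
To see this, tile $\mathbb Z^d$ by boxes of side $r$. On a good box, since $1\le\nu\le\mu$,
$$\sum_Q\nu u^2=\min_{b\in\mathbb R}\sum_Q\nu\,(u-b)^2+\frac{(\sum_Q\nu u)^2}{\nu(Q)}\le\tau(r)\mathcal E_Q(u)+r^{-d}\sum_Q\nu u .$$
On the other boxes use $u\le1$. Summing over boxes gives (4.1).

**Proposition 7.** *Let $\tau(r)=Cr^a(\log r)^k$ with $0<a\le2$ and $k\ge0$. Suppose that, for $r$ a power of two, a box of side $r$ is $\tau(r)$-good with probability $1-O(r^{-15d})$. Then $h_t\le Ct^{-d/a}(\log t)^{kd/a}$, both quenched and annealed.*

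*Proof.* Let $\Pi$ be the transition operator, a self-adjoint contraction of $\ell^2(\mu)$. Write $p_n=p_n(0,\cdot)$ and $u=\frac12(p_n+p_{n+1})$. Then $\sum\mu u=1$, $\sum\mu u^2\ge h_n/4$, and
$$\mathcal E(u)=\tfrac14\langle p_n,(I+\Pi)(I-\Pi^2)p_n\rangle_\mu\le\tfrac12(h_n-h_{n+1}).$$

Fix $j>d/a$. For large $n$, let $r_n$ be the largest power of two with $\tau(r_n)\le n/(2j)$. Then $r_n\asymp n^{1/a}(\log n)^{-k/a}$, so $r_n\ge n^{1/3}$ for large $n$. By (4.1),
$$h_n\le\frac nj(h_n-h_{n+1})+4r_n^{-d}(1+\varepsilon_n),\qquad\text{where }\ \varepsilon_n=r_n^d\sum_{Z_{r_n}}\mu u.\tag{4.2}$$

We have $\mathbf P(0\in Z_r)=O(r^{-14d})$ and $\sum_xp_n(x,0)\le1$. So (2.1) and Cauchy–Schwarz give
$$\mathbf E\varepsilon_n\le r_n^d\,\mathbf E[\mu(0);\,0\in Z_{r_n}]\le Cr_n^{-6d}\le Cn^{-2}.$$
Thus $\varepsilon_n\to0$ almost surely and in mean.

Solve (4.2) for $h_{n+1}$ and use $(1+1/n)^j(1-j/n)\le1$. This gives
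$$(n+1)^jh_{n+1}\le n^jh_n+Cn^{j-1}r_n^{-d}(1+\varepsilon_n).$$
Sum from a large deterministic $n_0$ to $t-1$. Since $j>d/a$, we have $\sum_{n_0\le n<t}n^{j-1}r_n^{-d}\asymp t^jr_t^{-d}\to\infty$. Hence $h_t\le Cr_t^{-d}$ in both senses. ∎

Lemma 3 and Proposition 7 give $h_t\le Ct^{-d/2}$ for every $s>d$. Propositions 6 and 7 give the upper bound in (a). **This proves all the upper bounds in Theorem 1.**

## 5. Lower bounds

Since $h_t$ is nonincreasing, we may assume that $t$ is a power of two. A quenched lower bound with a deterministic constant implies the annealed one, by Fatou's lemma and $\mathbf Eh_t>0$. Throughout this section, $\lambda=1/(8t)$.

### 5.1 The resolvent

At each visit to a site $x$, stop the walk with probability $\lambda/(\lambda+\mu(x))$. Let $T$ be the number of steps made before stopping. Then
$$P_0(T\ge n)\le E_0\exp\Big(-\lambda\sum_{i<n}\frac1{1+\mu(X_i)}\Big).$$
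The environment seen from $X$ is stationary and ergodic under $\mathbf P$ biased by $\mu(0)$; see [Bi2, Section 2]. So the sum above is almost surely asymptotic to $c_0n$, with $c_0>0$ deterministic. It follows that $T<\infty$. By bounded convergence, there is also a constant $M$ such that, almost surely, $P_0(T>M/\lambda)\le1/8$ for all large $t$.

Let $K(x,y)=P_x(X_T=y)$.

**Lemma 8.** *Almost surely, for all large $t$ and $R$, if $K(0,B_R)\ge1/2$ then $h_t\ge cR^{-d}$.*

*Proof.* The stopping probability at each step is at most $\lambda$, so $P_0(T<t)\le1/8$. By (2.4) and the monotonicity of $h$,
$$\frac14\le\sum_{t\le n\le M/\lambda}P_0(T=n,\,X_n\in B_R)\le\sum_{t\le n\le M/\lambda}\lambda P_0(X_n\in B_R)\le M\sqrt{\mu(B_R)h_t}.$$
Now use $\mu(B_R)\le CR^d$. ∎

It remains to prove $K(0,B_R)\ge1/2$ for a suitable $R$. We first record the basic properties of $K$.

The kernel $K$ is stochastic. It is symmetric, because a stopped path $x_0,\dots,x_n$ has probability $\lambda\prod_{i=0}^n(\lambda+\mu(x_i))^{-1}$. Put $Lf(x)=\sum_y\omega_{xy}(f(x)-f(y))$. For bounded $\varphi$, conditioning on the first step shows that $v=K\varphi$ solves
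$$(L+\lambda)v=\lambda\varphi.\tag{5.1}$$
It is the only bounded solution, since $T<\infty$ from every starting point.

Let $g=K(0,\cdot)/\lambda$. Then $\sum g=8t$ and $(L+\lambda)g=\mathbf 1_{\{0\}}$. By (2.1), $\mathbf E\sum\mu g=\mathbf E\mu(0)/\lambda<\infty$. We may therefore sum by parts against any bounded $w$:
$$\mathcal E(g,w)+\lambda\sum gw=w(0).\tag{5.2}$$
Taking $w=g$ gives $\mathcal E(g)\le g(0)$. Then (2.3) gives $(g(0)-g(x))^2\le\operatorname{dist}_G(0,x)\,g(0)$. Expanding the square,
$$\mathcal E(g)\le g(0)\le2g(x)+\operatorname{dist}_G(0,x)\qquad\text{for all }x.\tag{5.3}$$

### 5.2 The mean of the characteristic function

For $\theta\in\mathbb R^d$, let
$$\varphi(x)=e^{i\theta\cdot x},\qquad v=v_\theta=K\varphi,\qquad\psi(\theta)=\sum_{y\neq 0}q_y(1-\cos\theta\cdot y).$$
For $w,w'$ in the span of $v$ and $\varphi$, put
$$[w,w']=\tfrac12\,\mathbf E\sum_y\omega_{0y}(w(0)-w(y))\overline{(w'(0)-w'(y))}.$$
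Note that $[\varphi,\varphi]=\psi(\theta)$. The next lemma is a standard resolvent energy estimate; compare [KV].

**Lemma 9.** *We have $[v,v]\le\psi(\theta)$ and $|1-\mathbf Ev(0)|\le\psi(\theta)/\lambda$.*

*Proof.* Let $w$ be in the span of $v$ and $\varphi$. A translation multiplies $v$ and $w$ by the same phase, so $\omega_{xy}(v(x)-v(y))\overline{w(x)}$ is translation-covariant. By (2.1) and (5.1),
$$[v,w]=\mathbf E\big[Lv(0)\overline{w(0)}\big]=\lambda\,\mathbf E\big[(1-v(0))\overline{w(0)}\big].$$
Taking $w=v-\varphi$ gives $[v,v-\varphi]\le0$, so $[v,v]\le[\varphi,\varphi]$ by Cauchy–Schwarz. Taking $w=\varphi$ gives $\lambda|1-\mathbf Ev(0)|=|[v,\varphi]|\le\psi(\theta)$. ∎

Let $W$ be the average of $1-v_\theta(0)$ over $\theta\in[-2/R,2/R]^d$. Then
$$W=\sum_xK(0,x)\Big(1-\prod_{i=1}^d\frac{\sin(2x_i/R)}{2x_i/R}\Big)\ge\tfrac12K(0,B_R^c).$$
So Lemma 8 applies whenever $W\le1/4$.

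For these $\theta$ we have $\psi(\theta)\le C\sum_yq_y\min(1,|y|^2/R^2)$. This is at most $CR^{-\alpha}$, $CR^{-2}\log R$ or $CR^{-2}$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. In these three cases take, respectively,
$$R=C_1t^{1/\alpha},\qquad R=C_1(t\log t)^{1/2},\qquad R=C_1t^{1/2}.\tag{5.4}$$
If $C_1$ is large enough, then for all large $t$,
$$\psi(\theta)\le\lambda/8\qquad\text{and hence}\qquad\mathbf EW\le1/8.\tag{5.5}$$

**This settles $d=2$, $s=4$.** Markov's inequality gives $\mathbf P(W\le1/4)\ge1/2$, and Lemma 8 yields the annealed bound. For the quenched bound take instead $R=(t\log^3t)^{1/2}$. Then $\mathbf P(W>1/4)\le C(\log t)^{-2}$, which is summable over powers of two, so Borel–Cantelli applies.

### 5.3 The stable regime, and all dimensions $d\ge3$

These are exactly the cases in which $a:=\min(\alpha,2)<d$. We show that $W$ is concentrated. Bounding a variance by resampling one edge is a familiar device in homogenization; see [GO].

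**Lemma 10.** *If $a<d$, there is $\eta>0$ such that w.o.p. $\sum_xg(x)^2\le t^{1-\eta}$.*

*Proof.* Let $r=\lceil t^{2/(a+d)}\rceil$, so that $r^d\ge t$.

We first show that $\mathcal E(g)\le(\log t)^C$ w.o.p. If $d\ge3$, then $g(0)^2\le C\mathcal E(g)\le Cg(0)$, so $\mathcal E(g)\le C$. If $d\le2$, then $a<d$ forces $s<2d$. Fix a box of side $r$ containing $0$. It contains a site with $g(x)\le8t/r^d\le8$, and the claim follows from (5.3) and Lemma 4.

By Lemma 3 or Proposition 6, a box of side $r$ is w.o.p. $\tau(r)$-good with $\tau(r)=r^a(\log r)^C$. By (2.1), $\mathbf EK(0,Z_r)=\mathbf P(0\in Z_r)$. Markov's inequality therefore gives $K(0,Z_r)\le r^{-d}$ w.o.p. Apply (4.1) to $u=\lambda g$ with counting measure. Then w.o.p.
$$\sum g^2\le\tau(r)\mathcal E(g)+2\lambda^{-2}r^{-d}\le t^{2a/(a+d)}(\log t)^C.$$
Finally, $2a/(a+d)<1$. ∎

Take $R$ as in (5.4) and $\theta\in[-2/R,2/R]^d$. For a pair $\{x,y\}$ with $q_{x-y}<1$, let superscripts $0$ and $1$ mean that this edge has been removed or inserted. Both modified laws are absolutely continuous with respect to $\mathbf P$, so (5.1) and its uniqueness statement apply to them. Subtracting the two equations gives
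$$(L^0+\lambda)(v^0-v^1)=(v^1(x)-v^1(y))\,(\mathbf 1_{\{x\}}-\mathbf 1_{\{y\}}).$$
Hence
$$v^0(0)-v^1(0)=(v^1(x)-v^1(y))\,\frac{K^0(x,0)-K^0(y,0)}\lambda .$$
Insert this in the Efron–Stein inequality, and translate each pair so that one end is at the origin. With superscripts now referring to $\{0,y\}$, we get
$$\operatorname{Var}v(0)\le\frac12\sum_yq_y(1-q_y)\,\mathbf E\big[|v^1(0)-v^1(y)|^2\,\Gamma_y\big],$$
where
$$\Gamma_y=\lambda^{-2}\sum_z\big(K^0(0,z)^2+K^0(y,z)^2\big)\le2\lambda^{-2}.$$

Split each expectation according to whether $\Gamma_y\le2t^{1-\eta}$. For the part where this holds, use
$$q_y\,\mathbf E|v^1(0)-v^1(y)|^2=\mathbf E\big[\omega_{0y}|v(0)-v(y)|^2\big].$$
For the other part, use $|v^1|\le1$ and
$$(1-q_y)\,\mathbf P(\Gamma_y>2t^{1-\eta})=\mathbf P(\omega_{0y}=0,\ \Gamma_y>2t^{1-\eta})\le2\,\mathbf P\Big(\sum g^2>t^{1-\eta}\Big).$$
Since $\sum_y q_y<\infty$, Lemmas 9 and 10 and (5.5) give
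$$\operatorname{Var}v(0)\le2t^{1-\eta}[v,v]+Ct^2\,\mathbf P\Big(\sum g^2>t^{1-\eta}\Big)\le Ct^{-\eta}.$$

This bound is uniform in $\theta$, so $\operatorname{Var}W\le Ct^{-\eta}$ by Jensen's inequality. By (5.5) and Chebyshev's inequality, $\mathbf P(W>1/4)\le Ct^{-\eta}$, which is summable over powers of two. By Borel–Cantelli and Lemma 8, almost surely $h_t\ge cR^{-d}$ for all large $t$. **This proves the lower bound in (a), and in (b) and (c) for $d\ge3$.**

### 5.4 The remaining cases: $d\le2$ and $s>2d$

Let $R=C_2\sqrt t$ with $C_2$ large. Suppose that $0\le\phi\le\mathbf 1_{B_R}$ and $\phi(0)=1$. By (5.2),
$$K(0,B_R)\ge\lambda\sum g\phi=1-\mathcal E(g,\phi).$$
So it suffices to find, almost surely for all large $t$, such a $\phi$ with $\mathcal E(g,\phi)\le1/2$.

**Dimension one.** Call $\{i,i+1\}$ a *cut edge* if it is the only edge joining $(-\infty,i]$ to $[i+1,\infty)$, as in [BB]. This has probability $\prod_{n\ge2}(1-q_n)^n$, which is positive because $s>2$. By the ergodic theorem, for large $R$ each of $[-R,0]$ and $[0,R]$ contains at least $k=\lceil cR\rceil$ cut edges.

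Let $N(x)$ be the number of cut edges between $0$ and $x$, and put $\phi=(1-N/k)_+$. This function varies only along cut edges, so $\mathcal E(\phi)=2/k$. Some $x\in[0,\sqrt t]$ has $g(x)\le8\sqrt t$, so $\mathcal E(g)\le17\sqrt t$ by (5.3). Therefore
$$\mathcal E(g,\phi)^2\le\mathcal E(g)\mathcal E(\phi)\le C\sqrt t/R\le1/4$$
if $C_2$ is large.

**Dimension two.** Take $\phi(x)=(1-|x|/R)_+$, and let $F(x)=\sum_y\omega_{xy}|x-y|^2$. Fix $p\in(1,2)$ with $2p<\alpha$. Write $F(0)^p=\sum_y\omega_{0y}|y|^2F(0)^{p-1}$, and separate the $y$-term of $F(0)$ using subadditivity of $u\mapsto u^{p-1}$. Independence and Jensen's inequality give
$$\mathbf EF(0)^p\le\sum_yq_y|y|^{2p}+(\mathbf EF(0))^p<\infty.$$
By the ergodic theorem, $\sum_{B_{2R}}F^p\le CR^2$ for all large $R$. In particular $F<R^2$ on $B_R$, so every edge along which $\phi$ varies has both ends in $B_{2R}$.

Let $\mathcal E(\phi;U)$ be the energy of $\phi$ on the edges meeting a set $U$. By Hölder's inequality,
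$$\mathcal E(\phi;U)\le R^{-2}\sum_{U\cap B_{2R}}F\le C\min\big(1,|U|/R^2\big)^{1-1/p}.\tag{5.6}$$

We now slice $g$ along its level sets, a classical truncation argument. For $b\ge0$ and $k>0$, the slice $w=\min((g-b)_+,k)$ satisfies
$$\mathcal E(w)\le\mathcal E(g,w)\le k.\tag{5.7}$$
The first inequality holds because $w$ is a nondecreasing $1$-Lipschitz function of $g$. The second follows from (5.2).

Fix $\varepsilon>0$, and let $k=2C_0$, where $C_0$ is the Faber–Krahn constant. For $j\ge0$, let $w_j$ be the slice with $b=\varepsilon+jk$. Its support is $U_j=\{g>\varepsilon+jk\}$. We have $|U_0|\le8t/\varepsilon$, and by Faber–Krahn and (5.7),
$$k^2|U_{j+1}|\le\sum w_j^2\le C_0|U_j|\,k.$$
Hence $|U_j|\le2^{-j}\cdot 8t/\varepsilon$. Since $g=\min(g,\varepsilon)+\sum_jw_j$, Cauchy–Schwarz, (5.6) and (5.7) give
$$\mathcal E(g,\phi)\le\sqrt{\varepsilon\,\mathcal E(\phi)}+\sum_{j\ge0}\sqrt{k\,\mathcal E(\phi;U_j)}\le C\sqrt\varepsilon+C\Big(\frac t{\varepsilon R^2}\Big)^{(1-1/p)/2}.$$
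This is at most $1/2$ if we choose first $\varepsilon$ small and then $C_2$ large.

**The proof of Theorem 1 is complete.** ∎

## 6. Removing the last logarithm: proof of Theorem 2

Let $\alpha<\min(2,d)$, and let $Q$ be a box whose side $r$ is a large power of two. By Proposition 7, it suffices to show that $Q$ is $Cr^\alpha$-good with probability $1-O(r^{-15d})$. We repeat the proof of Proposition 6, but sample local averages of $f$ instead of $f$ itself.

Let $\ell$ be the largest power of two with $\ell^d\le r^{\alpha/2}$. Call the dyadic sub-boxes of $Q$ of side $\ell$ *cells*. Let $\bar f(x)$ be the average of $f$ over the cell containing $x$. Write $G=G'\cup G''$ as before.

**Step 1: local averages in $G'$.** Put $\sigma=(d-\alpha)/2$. Call a dyadic box $H\subseteq Q$ of side $m$ *sound* if
$$\sum_H(f-f_H)^2\le m^{d-\sigma}\mathcal E'_H(f)\qquad\text{for all }f.$$
Disjoint boxes are sound independently. Since $d-\sigma>\alpha$, Proposition 6 applied to $G'$ shows that $H$ is unsound with probability $O(m^{-k})$ for every $k$. Fix a power of two $m_0\ge4$ such that this probability is at most $1/(2m)$ for $m\ge m_0$.

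The following two statements hold w.o.p.

- All dyadic boxes of side greater than $\ell^{1/4}$ are sound. This is a union bound.
- For $m_0\le m\le\ell^{1/4}$, at most a fraction $1/m$ of the dyadic boxes of side $m$ in any cell are unsound. Indeed, a cell contains at least $\ell^{3/4}$ such boxes, so Hoeffding's inequality bounds each failure probability by $\exp(-\ell^{1/4}/2)$.

Condition on such a $G'$. Call a site *regular* if all dyadic boxes of side at least $m_0$ containing it are sound. The sum of $1/m$ over powers of two $m\ge m_0$ is at most $1/2$, so at least half the sites of each cell are regular.

If $H$ is sound of side $m$ and $H_1$ is one of its $2^d$ children, then
$$|f_{H_1}-f_H|\le Cm^{-\sigma/2}\mathcal E'_H(f)^{1/2}.$$
Sum this along chains of nested dyadic boxes, using lattice paths inside boxes of side $m_0$. We obtain
$$(f(x)-\bar f(x))^2\le C\,\mathcal E'_H(f)\qquad\text{for regular $x$ in a cell }H,\tag{6.1}$$
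$$(\bar f(x)-\bar f(y))^2\le C\ell^{-\sigma}\mathcal E'_Q(f)\qquad\text{for all }x,y\in Q.\tag{6.2}$$

**Step 2: sampling in $G''$.** By thinning, $G''$ contains a random edge set $S$ that includes each pair of regular sites independently with probability $cr^{-s}$, where $c\le1$. By (6.2), Lemma 5 applies to the forms $(\bar f(x)-\bar f(y))^2$, with $A=C\ell^{-\sigma}\mathcal E'_Q$ and $N=\lceil\log^2r\rceil$. This time $NA\le\mathcal E_Q$.

At least a quarter of the pairs between any two cells consist of regular sites. So w.o.p., for all $f$,
$$cr^{-\alpha}\sum_Q(\bar f-f_Q)^2\le2\sum_{\{x,y\}\in S}(\bar f(x)-\bar f(y))^2+\mathcal E_Q(f).\tag{6.3}$$

The expected number of edges of $S$ meeting a given cell is at most $\ell^dr^{d-s}\le r^{-\alpha/2}$. So the probability that at least $k$ of them do is at most $r^{-k\alpha/2}$. Take $k=\lceil32d/\alpha\rceil$. With probability at least $1-r^{-15d}$, every cell meets fewer than $k$ edges of $S$. Then (6.1) gives
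$$\sum_{\{x,y\}\in S}(\bar f(x)-\bar f(y))^2\le3\mathcal E''_Q(f)+Ck\sum_{\text{cells }H}\mathcal E'_H(f)\le C\,\mathcal E_Q(f).$$
With (6.3), this yields $\sum_Q(\bar f-f_Q)^2\le Cr^\alpha\mathcal E_Q(f)$.

**Step 3: the weights.** By Lemma 3 and (2.2), w.o.p. every cell $H$ is $C\ell^2$-good and has $\mu(H)\le C\ell^d$. Therefore
$$\sum_Q\mu\,(f-f_Q)^2\le2\sum_Q\mu\,(f-\bar f)^2+2\sum_Q\mu\,(\bar f-f_Q)^2\le C(\ell^2+r^\alpha)\,\mathcal E_Q(f).$$
Since $\ell^2\le r^\alpha$, the box $Q$ is $Cr^\alpha$-good with the required probability. ∎
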